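\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Kill}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\kk}{\mathbf k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\CC}{\mathbb C}

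\title[Homogeneous Einstein $8$-manifolds]
{Compact homogeneous Einstein manifolds of dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the compact simply connected homogeneous Einstein
$8$-manifolds whose isometry group has dimension at least ten.
We first show that a left-invariant Einstein metric on $\SU(3)$ with a
circle of inner isometries is bi-invariant or is the Jensen metric.
We then solve the Einstein equations, off-diagonal terms included, on the
spaces $\SU(2)^3/S^1$ with weights other than $(1,1,1)$. This produces an
infinite family of non-diagonal Einstein metrics. Two cases with a smaller
isometry group are left open: metrics on $\SU(3)$ with finite isotropy, and
metrics on $\SU(2)^3/\Delta\U(1)$ with one-dimensional isotropy.
We show that the second case occurs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
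{\small\tableofcontents}

\section{Introduction and main results}

Compact simply connected homogeneous Einstein manifolds are now known in
every dimension up to seven. The last gap, left-invariant metrics on
$S^3\times S^3$, was closed by Gu and Qi \cite{GQ}. This paper treats
dimension eight. We give the full list when the isotropy group has dimension
at least two, and we show that only two homogeneous spaces can carry a metric
outside this list.

\subsection{Geometric conventions}

All metrics are Riemannian, and $\Kill$ is the Killing form.
For a left-invariant metric $g$ on $\SU(3)$, let $K(g)$ be the group of inner
automorphisms preserving $g$. Two left-invariant Einstein metrics are known
on this group: the bi-invariant metric $g_{\rm can}=-\Kill$, and the Jensen
metric \cite{Jen71}
\[
g_{\rm J}=\tfrac1{11}\,g_{\rm can}|_{\mathfrak{so}(3)}
+g_{\rm can}|_{\mathfrak{so}(3)^\perp}.
\]

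Let $T^3$ be the standard maximal torus of $\SU(2)^3$. For a triple
$\kk=(k_1,k_2,k_3)$ of positive integers with greatest common divisor one,
let $S^1_\kk\subset T^3$ be the circle with these weights, and put
\[
M_\kk=\SU(2)^3/S^1_\kk .
\]
This is a principal bundle over $S^2\times S^2\times S^2$ with group
$T^3/S^1_\kk$, which acts by right translations. The five-dimensional spaces
$M_{k,m}=\SU(2)^2/S^1_{k,m}$ are defined in the same way.

\subsection{Previous results and the eight-dimensional problem}

The classification is due to Jensen \cite{Jen69} in dimension four, to
Alekseevsky--Dotti--Ferraris \cite{ADF} in dimension five, and to Nikonorov
\cite{Nik} in dimension seven. In dimension six, Nikonorov--Rodionov \cite{NR}
settled every case with isotropy of positive dimension. Finite isotropy on
$S^3\times S^3$ was then handled by Belgun--Cort\'es--Haupt--Lindemann
\cite{BCHL} and by Gu--Qi \cite{GQ}.

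In dimension eight, B\"ohm--Kerr \cite{BK} proved that every compact simply
connected homogeneous space has an invariant Einstein metric.
Sakane \cite{Sak} showed that $\Sp(2)/T^2$ has exactly two up to homothety and
isometry, one of them K\"ahler. Wang--Ziller \cite{WZ} constructed Einstein
metrics on torus bundles, including the spaces $M_\kk$. The classification on
$\SU(3)$ is an open problem; see \cite{CS}. Coquereaux \cite{Coq} parametrized
the metrics on $\SU(3)$ with $\dim K(g)>0$ and studied their Einstein equations
by computer algebra. For the smallest groups $K(g)$ he imposed extra relations
on the parameters, and he left the general case open.

\subsection{Main theorems}

The first result settles the case of continuous isotropy on $\SU(3)$.

\begin{theorem}[Circle symmetry on $\SU(3)$]\label{thm:su3}
Let $g$ be a left-invariant Einstein metric on $\SU(3)$ with $\dim K(g)>0$.
Then $g$ is, up to scale and an inner automorphism, $g_{\rm can}$ or $g_{\rm J}$.
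\end{theorem}

On $M_\kk$ the answer depends on the ratios of the weights. Put
\[
r_0^2=\tfrac2{63}\bigl(17+7\sqrt7\bigr)=1.127\ldots
\]

\begin{theorem}[Circle quotients of $\SU(2)^3$]\label{thm:circle}
Consider the invariant Einstein metrics on $M_\kk$ that are preserved by some
circle in $T^3/S^1_\kk$, a condition that is automatic unless $\kk=(1,1,1)$.
Up to scale and automorphisms of the pair $(\SU(2)^3,S^1_\kk)$, they are:
\begin{enumerate}[label=\textup{(\roman*)}]
\item exactly one metric $g_\kk$ preserved by all of $T^3/S^1_\kk$;
\item if $\kk$ is a permutation of $(k,k,m)$, one metric isometric to a
Riemannian product $M_{k,m}\times S^3$;
\item if in addition $k/m<r_0$, exactly one further metric $g'_{k,m}$.
\end{enumerate}
\end{theorem}

The metrics $g_\kk$ are those of \cite{WZ}. We have not found the metrics
$g'_{k,m}$ in the literature. The two theorems lead to the following list.

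\begin{theorem}[Classification in dimension eight]\label{thm:class}
Let $(M,g)$ be a compact simply connected homogeneous Einstein $8$-manifold.
If $\dim\Isom(M,g)\ge10$, then up to homothety and isometry it is one of:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item a Riemannian product of compact simply connected homogeneous Einstein
manifolds of dimension at most six, with equal Einstein constants;
\item one of the symmetric spaces $S^8$, $\CC P^4$, $\mathbb HP^2$,
$\mathrm{Gr}_2(\CC^4)$, $\mathrm G_2/\SO(4)$, $\SU(3)$;
\item $(\SU(3),g_{\rm J})$;
\item $\Sp(2)/T^2$ with one of its two invariant Einstein metrics;
\item $(M_\kk,g_\kk)$ for some $\kk$;
\item $(M_{k,k,m},g'_{k,m})$ with $k/m<r_0$.
\end{enumerate}
If $\dim\Isom(M,g)<10$, then $g$ is either
\begin{enumerate}[label=\textup{(\Alph*)}]
\item a left-invariant metric on $\SU(3)$ with $K(g)$ finite, or
\item an invariant metric on $M_{1,1,1}$ with $\dim\Isom(M,g)=9$.
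\end{enumerate}
\end{theorem}

The factors in (1) are listed in \cite{Jen69,ADF,NR,BCHL,GQ}; the product
$S^2\times S^3\times S^3$ is where \cite{GQ} is needed.
Theorem~\ref{thm:class} is not a complete classification in dimension eight.
We do not decide whether (A) occurs, and we do not classify the metrics in (B).
We do show that (B) is not empty, so the list (1)--(6) is not exhaustive.

\begin{theorem}[An example with minimal symmetry]\label{thm:example}
The space $M_{1,1,1}$ carries an invariant Einstein metric whose isometry group
has dimension nine.
\end{theorem}

\subsection{Outline of the proof}

Section~\ref{sec:scalar} computes the scalar curvature. For a Hermitian
$2\times2$ block of the metric we use its trace, its determinant and the squared
modulus of its off-diagonal entry as coordinates. Several critical equations
then become linear. Section~\ref{sec:reduction} reduces the classification to
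$\SU(3)$ and $M_\kk$, and Section~\ref{sec:Mk} proves Theorem~\ref{thm:circle}.
Sections~\ref{sec:setup}--\ref{sec:equal} prove Theorem~\ref{thm:su3}, treating
the three types of circle in turn. The Jensen metric appears in the last step,
where a lower bound on an eigenvalue ratio makes a linear system nonsingular.
Section~\ref{sec:synthesis} assembles Theorem~\ref{thm:class}, and
Section~\ref{sec:example} constructs the example. We follow the variational
approach of \cite{Jen71} and use block-triangular frames as in \cite{NR,GQ}.

\section{Scalar curvature and the critical equations}\label{sec:scalar}

Let $G$ be compact and semisimple, let $H$ be a closed connected subgroup, and
let $\fm$ be the orthogonal complement of $\fh$ for an invariant inner product
$Q$. If $(Z_i)$ is a $g$-orthonormal basis of $\fm$, then \cite[7.39]{Besse}
\begin{equation}\label{eq:S}
S=-\frac12\sum_i\Kill(Z_i,Z_i)-\frac14\sum_{i,j}\bigl|[Z_i,Z_j]_\fm\bigr|_g^2 .
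\end{equation}
The derivative of $S$ in the direction $h$ is $-\langle\Ric,h\rangle$.
Hence $\Ric=\lambda g$ if and only if $g$ is a critical point of
\[
\cS=S+\lambda\log\det g
\]
among invariant metrics. The constant $\lambda$ is positive, so we may prescribe
it by scaling. If $g$ is fixed by a compact group of automorphisms of $(G,H)$,
it is enough to test variations fixed by that group. When a variable is uniquely
and smoothly determined by its own critical equation, we substitute its value
and keep the name $\cS$. Additive constants are dropped.

Suppose that $\fh$ lies in a Cartan subalgebra $\ft$. Identify $\fp=\ft^\perp$
isometrically with $\CC^n$ so that $[X,v]_a=i\epsilon_a(X)v_a$ for $X\in\ft$,
where $\epsilon_1,\dots,\epsilon_n$ are the positive roots. Let $h_a\in\ft$ be
$Q$-dual to $\epsilon_a$.

\begin{lemma}[Torus terms]\label{lem:torus}
Assume that $g$ makes $\ft/\fh$ and $\fp$ orthogonal, equals $\zeta$ on
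$\ft/\fh$, and is Hermitian on $\fp$ with matrix $P^{-1}$. Then
\[
S=S_\fp-\frac12\sum_{a,b}|P_{ab}|^2\zeta(h_a,h_b)
-\sum_{a<b}n_{ab}\,|\epsilon_a-\epsilon_b|_\zeta^2,
\qquad n_{ab}=-\operatorname{Re}\bigl(P_{ab}(P^{-1})_{ba}\bigr),
\]
where $S_\fp$ is the expression \eqref{eq:S} with $\fm$ replaced by $\fp$.
\end{lemma}

Here $P_{ab}\ne0$ implies that $\epsilon_a-\epsilon_b$ vanishes on $\fh$, so the
last sum is defined.

\begin{proof}
Take an orthonormal basis $(v_r,iv_r)$ of $\fp$, so that $P=\sum v_rv_r^*$.
The $\ft$-component of $[v,v']$ is $\sum_a\operatorname{Im}(\bar v_av'_a)h_a$.
Summing its squared norm over the basis gives the second term.
A unit vector $X\in\ft\cap\fm$ contributes $\sum\epsilon_a(X)^2$ through the
Killing form. Through its brackets with $\fp$ it contributes
$-\sum_{a,b}\epsilon_a(X)\epsilon_b(X)\operatorname{Re}(P_{ab}(P^{-1})_{ba})$.
Since $\sum_bP_{ab}(P^{-1})_{ba}=1$, these add up to
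$-\sum_{a<b}n_{ab}(\epsilon_a(X)-\epsilon_b(X))^2$.
\end{proof}

In both applications $n=3$ and $\dim\ft/\fh=2$. For
\begin{equation}\label{eq:block}
P=\begin{pmatrix}a&c\\ \bar c&b\end{pmatrix}\oplus(y)
\end{equation}
we use the notation
\begin{equation}\label{eq:notation}
\begin{gathered}
t=a+b,\qquad q=|c|^2,\qquad \delta=ab-q,\qquad N=t^2/\delta,\qquad
\nu=1+2q/\delta,\\
\beta=a^2+b^2-2q=t^2-2\nu\delta,\qquad F=\nu\delta^2/\beta .
\end{gathered}
\end{equation}
Then $n_{12}=q/\delta$ and $n_{13}=n_{23}=0$. Completing a square gives
\begin{equation}\label{eq:F}
\min_s\bigl(s^2a^2+2s(1-s)q+(1-s)^2b^2\bigr)=F .
\end{equation}
The phase of $c$ can be changed by conjugation in the torus.

If $q>0$ and $a\ne b$, then $(t,\delta,q)$ may replace $(a,b,q)$ as local
coordinates, and
\begin{equation}\label{eq:dF}
d\beta=2t\,dt-2\,d\delta-4\,dq,\qquad
d\log F=\frac{d\delta}\delta+\frac{d\delta+2\,dq}{\nu\delta}-\frac{d\beta}\beta .
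\end{equation}
If $q>0$ and $a=b$, we use the coordinates $(t,\delta)$ on this locus. There the
minimum in \eqref{eq:F} is attained at $s=\frac12$, and
\begin{equation}\label{eq:equal}
N>4,\qquad q/\delta=\tfrac14(N-4),\qquad \beta=2\delta,\qquad
F=\tfrac14(t^2-2\delta).
\end{equation}

\section{Reduction to two families of homogeneous spaces}\label{sec:reduction}

Let $(M,g)$ be as in Theorem~\ref{thm:class}. The semisimple part of the
identity component $\Isom_0(M,g)$ is transitive \cite{Mont}. Choose a minimal
transitive connected semisimple \emph{normal} subgroup, and let $G$ be its
universal cover. Then $M=G/H$ with $H$ connected. The remaining factors of
$\Isom_0(M,g)$ commute with $G$, so they act by right translations from
$N_G(H)/H$.

\begin{proposition}\label{prop:reduction}
One of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $g$ is a Riemannian product of homogeneous Einstein metrics of dimension
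at most six;
\item $G/H$ is $\SU(3)$, $\Sp(2)/T^2$, or one of the isotropy irreducible
symmetric spaces $S^8$, $\CC P^4$, $\mathbb HP^2$, $\mathrm{Gr}_2(\CC^4)$,
$\mathrm G_2/\SO(4)$;
\item $G/H=M_\kk$ for some $\kk$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $G$ is simple, then $\dim G\le36$. Inspecting the subalgebras of codimension
eight in the simple algebras of this size gives (ii); compare \cite{BK}.

Otherwise write $G=G_1\times\dots\times G_\ell$ with $\ell\ge2$ simple factors.
Let $H_i$ be the projection of $H$ to $G_i$. Minimality gives $H_i\ne G_i$, so
$n_i=\dim G_i/H_i\ge2$. Moreover $n_i\ge4$ unless $G_i=\SU(2)$. We have
\[
8=n_1+\dots+n_\ell+f,\qquad f=\dim\textstyle\prod H_i-\dim H .
\]

\smallskip
\noindent\emph{Case 1: no $H_i$ is contained in $H$.}
Then $f\ge1$ and $n_i\le5$. A simple ideal of $\fh$ cannot project nontrivially
to two factors, since both would have $n_i\ge4$. Thus
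$[\fh,\fh]=\bigoplus[\fh_i,\fh_i]$, and each $\fh_i$ has a nonzero centre.
With $n_i\le5$, this leaves only $(G_i,H_i)=(\SU(2),\U(1))$ and
$(\SU(3),\U(2))$. Each $n_i$ is therefore even, and so is $f$. The centres are
one-dimensional, so $f\le\ell-1$. It follows that $\ell=3$, $n_i=2$ and $f=2$.
After conjugation the weights of $H$ are positive, which is (iii).

\smallskip
\noindent\emph{Case 2: some $H_i$ is contained in $H$.}
Then $G/H=M'\times M''$ as a homogeneous space, say with $\dim M'\le\dim M''$.
An invariant metric can couple the two tangent spaces only through their
$H$-fixed vectors. If $\dim M'$ is $2$ or $4$, then $M'$ has positive Euler
characteristic and no invariant vector field, so $g$ is a product.

There remains $M'=\SU(2)$. The same dimension count shows that $M''$ is
$\SO(6)/\SO(5)$, $\SU(3)/\SO(3)$, $\SU(3)/\SU(2)$, some $M_{k,m}$, or
$S^2\times\SU(2)$. In the last case we split off $S^2$ as above. In the others
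the fixed vectors of $M''$ are the multiples of a single vector $X$, possibly
zero. The orthogonal complement of $TM''$ then has an orthonormal basis
$E_i+\phi(E_i)X$, where $E_i\in\mathfrak{su}(2)$ and $\phi$ is a linear form.
Replacing $\phi$ by $\tau\phi$ preserves the volume, and \eqref{eq:S} gives
\[
S(\tau)=S(0)-\tau^2\Bigl(\frac14|X|^2\sum_{i,j}\phi([E_i,E_j])^2
+\Bigl\|\frac{\ad X+(\ad X)^*}2\Bigr\|^2\sum_i\phi(E_i)^2\Bigr),
\]
with $\ad X$ acting on $TM''$. The brackets $[E_i,E_j]$ span
$\mathfrak{su}(2)$. Thus $S'(1)=0$ forces $X=0$ or $\phi=0$, and $g$ is again a
product.
\end{proof}

\section{Einstein metrics on \texorpdfstring{$M_\kk$}{Mk}}\label{sec:Mk}

Take $Q=-\frac12\Kill$ and $\lambda=\frac12$. The roots $\epsilon_a$ are the
standard coordinates on $\ft=\mathbb R^3$, and $S_\fp=2\tr P$. Every invariant
metric has the form of Lemma~\ref{lem:torus}, with $P_{ab}=0$ when
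$k_a\ne k_b$. If two of the entries $P_{12},P_{13},P_{23}$ are nonzero, then
$\kk=(1,1,1)$ and no circle in $T^3/S^1_\kk$ preserves the metric. For
Theorem~\ref{thm:circle} we may therefore assume that $P$ is diagonal, or that
$\kk=(k,k,m)$ and $P$ has the form \eqref{eq:block} with $q>0$.

\begin{lemma}[Diagonal metrics]\label{lem:diagonal}
There is exactly one solution with $P$ diagonal.
\end{lemma}

\begin{proof}
Let $P=\diag(y_1,y_2,y_3)$. The $\zeta$-equation is
$\zeta^{-1}=\sum y_a^2\,h_a\otimes h_a$. The determinant of this tensor on
$\ft/\fh$ is proportional to $\prod y_a^2\sum k_a^2y_a^{-2}$. Hence
\[
\cS=2\sum y_a-2\sum\log y_a-\tfrac12\log\sum k_a^2y_a^{-2}.
\]
This tends to $+\infty$ at the boundary of the positive orthant and at infinity.
Put $\theta_a=k_a^2y_a^{-2}/\sum_bk_b^2y_b^{-2}$. The second derivative along
the straight line with direction $(y_a\tau_a)$ is
\[
\sum_a(2-\theta_a)\tau_a^2-2\sum_{a<b}\theta_a\theta_b(\tau_a-\tau_b)^2
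\ge\sum_a(2-5\theta_a+4\theta_a^2)\tau_a^2>0 .
\]
So $\cS$ is strictly convex and has exactly one critical point.
\end{proof}

The same argument gives a diagonal Einstein metric on $M_{k,m}$.

Now let $\kk=(k,k,m)$, $r=k/m$ and $q>0$. Write uniquely
\[
\zeta=\frac{\xi^2}z+\frac{\eta^2}w,\qquad \xi=\epsilon_1-\epsilon_2,\qquad
\eta=s\epsilon_1+(1-s)\epsilon_2-r\epsilon_3 .
\]
By Lemma~\ref{lem:torus} and \eqref{eq:F}, the equations for $s$ and $w$
determine $s$ and give $w=F+r^2y^2$. What remains is
\begin{equation}\label{eq:SMk}
\cS=2(t+y)-\frac{zq}\delta-\frac\beta{2z}-\log(\delta y)
-\frac12\log z-\frac12\log(F+r^2y^2).
\end{equation}
Set $\theta=F/(F+r^2y^2)\in(0,1)$. The $y$-equation reads $y=1-\theta/2$.

\begin{lemma}[Unequal diagonal entries]\label{lem:Mk-unequal}
Up to the phase of $c$ and the interchange of the first two factors, there is
exactly one solution with $q>0$ and $a\ne b$. It is a product $M_{k,m}\times S^3$.
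\end{lemma}

\begin{proof}
Put $\mu=1/z-\theta/\beta$. By \eqref{eq:dF}, the equations for $t,q,\delta,z$
are equivalent to
\[
\mu t=2,\qquad 2\mu\delta=z+\theta/\nu,\qquad z\nu=2+\theta,\qquad
\beta=z(3+\theta-z).
\]
They give $\mu\beta=3-z>0$ and $\mu\nu\delta=1+\theta$. Multiplying
$t^2=\beta+2\nu\delta$ by $\mu$ yields $2t=5+2\theta-z$. The relation
$2\beta=t(3-z)$ now becomes
\[
(z-1)(5z-15-6\theta)=0 .
\]
Since $z<3$, we get $z=1$. Then $t=\beta=\nu=2+\theta$,
$\delta=(1+\theta)/2$ and $q=F=\delta^2$. The definition of $\theta$ becomes
\[
r^2=\frac{(1-\theta)(1+\theta)^2}{\theta(2-\theta)^2}.
\]
The logarithmic derivative of the right side is
$\frac6{(1+\theta)(2-\theta)}-\frac1{\theta(1-\theta)}<0$.
So there is at most one solution.

The map $[x_1,x_2,x_3]\mapsto([x_1,x_3],x_1x_2^{-1})$ identifies $M_{k,k,m}$
with $M_{k,m}\times\SU(2)$. The product of the diagonal Einstein metric and the
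round metric, both with $\lambda=\frac12$, is invariant under $\SU(2)^3$.
It has $c=a$ and $b=a+1$, so it is the solution in question.
\end{proof}

\begin{lemma}[Equal diagonal entries]\label{lem:Mk-equal}
A solution with $q>0$ and $a=b$ exists if and only if $r<r_0$. It is unique up
to the phase of $c$.
\end{lemma}

\begin{proof}
The function \eqref{eq:SMk} is symmetric in $a$ and $b$, so we may restrict it
to $a=b$ and use \eqref{eq:equal}. Put $\omega=\delta/(4w)$, so that
$\theta=(N-2)\omega$ and $0<\omega<\frac12$. The equations for $t,\delta,z$ are
\[
4t=N(z+2\omega),\qquad \frac{zN}4-\frac\delta z=1-\omega,\qquad
\frac\delta z-\frac{z(N-4)}4=\frac12 .
\]
Adding the last two gives $\omega=\frac32-z$, so $1<z<\frac32$. The first then
gives $\delta=t^2/N=N(3-z)^2/16$. Substituting in the third, we find
\[
N=\frac{8z(2z-1)}{3(z-1)(z+3)},\qquad
1-\theta=\frac{2(5z-6)(z^2-2z+3)}{3(z-1)(z+3)} .
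\]
The conditions $\theta<1$ and $N>4$ mean $\frac65<z<4-\sqrt7$. Every such $z$
defines a metric. The only remaining equation is $r^2y^2=(1-\theta)w$, that is,
\begin{equation}\label{eq:r}
r^2=\frac{2z(2z-1)(5z-6)(z^2-2z+3)(3-z)^2}{(3-2z)\,C(z)^2},\qquad
C(z)=10z^3-29z^2+60z-45 .
\end{equation}
The right side is $0$ at $z=\frac65$ and $r_0^2$ at $z=4-\sqrt7$. It remains to
show that it is increasing.

Put $d=z-\frac65\in(0,0.16)$. Then $C=2.52+33.6d+7d^2+10d^3$, so
$2C'/C<2.2/(d+0.075)$. On this interval we also have
$\frac1z+\frac2{2z-1}>\frac2{3-z}$ and $\frac2{3-2z}>\frac{10}3$, and
$z^2-2z+3$ is increasing. The logarithmic derivative of \eqref{eq:r} therefore
exceeds
\[
\frac1d+\frac{10}3-\frac{2.2}{d+0.075}
=\frac{\frac{10}3d^2-0.95d+0.075}{d(d+0.075)}>0 . \qedhere
\]
\end{proof}

Lemmas~\ref{lem:diagonal}--\ref{lem:Mk-equal} prove Theorem~\ref{thm:circle}.

\section{Circle-invariant metrics on \texorpdfstring{$\SU(3)$}{SU(3)}: setup}
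\label{sec:setup}

From now on $Q=-\Kill$ and $\lambda=\frac14$, and we multiply $\cS$ by $4$.
The positive roots $\epsilon_1,\epsilon_2,\epsilon_3=\epsilon_1+\epsilon_2$ have
squared length $\frac13$.

Suppose that $g$ is preserved by a circle in the diagonal torus $T^2$. If the
circle acts on the three root planes with nonzero weights of distinct absolute
value, then $g$ is $T^2$-invariant. Otherwise the circle is conjugate to one of
two: the \emph{singular} circle generated by $i\diag(1,1,-2)$, or the
\emph{principal} circle generated by $i\diag(1,0,-1)$.

For $P=\diag(y_1,y_2,y_3)$, the term $S_\fp$ is the scalar curvature of the
flag manifold $\SU(3)/T^2$:
\begin{equation}\label{eq:flag}
4S_\fp=4\sum y_i-\frac23\Bigl(\frac{y_1y_2}{y_3}+\frac{y_2y_3}{y_1}
+\frac{y_3y_1}{y_2}\Bigr).
\end{equation}

\begin{lemma}[Torus-invariant metrics]\label{lem:T2}
A $T^2$-invariant Einstein metric on $\SU(3)$ is bi-invariant.
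\end{lemma}

\begin{proof}
By Lemma~\ref{lem:torus}, the $\zeta$-equation is
$\zeta^{-1}=2\sum y_i^2\,h_i\otimes h_i$. The determinant of this tensor is
proportional to $\sum_{i<j}y_i^2y_j^2$. Put $x_i=1/y_i$,
$\Sigma=\sum x_i^2$ and $\Pi=x_1x_2x_3$. Then
\[
\cS=4\sum\frac1{x_i}-\frac{2\Sigma}{3\Pi}+4\log\Pi-\log\Sigma .
\]
The critical equations say that each $x_i$ is a root of
\[
\Bigl(\frac4{3\Pi}+\frac2\Sigma\Bigr)X^3
-\Bigl(\frac{2\Sigma}{3\Pi}+4\Bigr)X+4 .
\]
The roots add up to zero, so two of the $x_i$ agree, say $x_1=x_2=x$ and
$x_3=\tau x$. If $\tau\ne1$, the third root is $-(1+\tau)x$, and Vieta's
formulas give
\[
\frac4{3\tau}+\frac{2x}{2+\tau^2}=\frac4{\tau(1+\tau)},\qquad
\frac{2(2+\tau^2)}{3\tau}+4x=\frac{4(1+\tau+\tau^2)}{\tau(1+\tau)} .
\]
Eliminating $x$ leaves $(1-\tau)(4+\tau^2)=0$, a contradiction. Thus the $x_i$
are equal. The cubic then gives $x_i=1$, and $\zeta=Q$.
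\end{proof}

The principal circle has weights $1,1,2$ on the root planes. Its invariant
metrics are those of Lemma~\ref{lem:torus} with $P$ as in \eqref{eq:block}.
The $\fp$-components of the brackets are given by the determinant pairing
$\CC^2\times\CC^2\to\CC$ and its adjoints. These are invariant under $\SU(2)$,
so $S_\fp$ is given by \eqref{eq:flag} evaluated on the eigenvalues of $P$.

Write $\zeta=\xi^2/z+\eta^2/w$, with $\xi=\epsilon_1-\epsilon_2$ and
$\eta\in\sqrt3\,\epsilon_3+\mathbb R\xi$. On $(h_1,h_2,h_3)$ these covectors
take the values $(\frac12,-\frac12,0)$ and $\frac1{\sqrt3}(s,1-s,1)$.
Eliminating $s$ by \eqref{eq:F}, we obtain
\begin{equation}\label{eq:Sprin}
\cS=4(t+y)-\frac23\Bigl(\frac\delta y+y(N-2)\Bigr)-\frac{4zq}\delta
-\frac\beta{2z}-\frac{2(F+y^2)}{3w}-\log(zw\delta^2y^2).
\end{equation}
The $w$-equation is $w=\frac23(F+y^2)$. As before we put
$\theta=F/(F+y^2)\in(0,1)$. If $q=0$, the metric is $T^2$-invariant.

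\section{The singular circle}\label{sec:singular}

\begin{proposition}\label{prop:singular}
An Einstein metric preserved by the singular circle is bi-invariant.
\end{proposition}

\begin{proof}
\emph{1. The scalar curvature.}
Here $\fg=\mathfrak u(2)\oplus\CC^2$. The two summands are $g$-orthogonal, the
metric is arbitrary on the first, and it is Hermitian on the second. Choose a
$Q$-orthonormal basis $e_0,e_1,e_2,e_3$ of $\mathfrak u(2)$ acting on $\CC^2$ by
$\frac i2$ and $\frac i{2\sqrt3}\sigma_j$, where the $\sigma_j$ are the Pauli
matrices. Then $[e_j,e_k]=\pm e_i/\sqrt3$ for $\{i,j,k\}=\{1,2,3\}$. After
conjugation in $\SU(2)$, a $g$-orthonormal basis of $\mathfrak u(2)$ is
\[
\sqrt w\,e_0,\qquad \sqrt{p_i}\,(e_i-b_ie_0)\quad(i=1,2,3).
\]
Write the inverse metric on $\CC^2$ as $P=\frac12(t+d\,n\cdot\sigma)$, with
$n$ a unit vector and $d\ge0$. Put $\delta=\det P$.

Let $\phi=(\phi_0,\vec\phi)$ be a covector on $\mathfrak u(2)$, and put
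$X=\frac12\phi_0+\frac1{2\sqrt3}\vec\phi\cdot\sigma$. The sum of
$\phi([Z,Z'])^2$ over pairs from an orthonormal basis of $\CC^2$ equals
\[
B(\phi)=2\tr(PXPX)=\frac{t^2-2\delta}2\phi_0^2
+\frac{td}{\sqrt3}\phi_0\,(\vec\phi\cdot n)
+\frac{d^2}6(\vec\phi\cdot n)^2+\frac\delta3|\vec\phi|^2\ge0 .
\]
The operator $\ad e_0$ is skew on $\CC^2$, and the squared $g$-norm of $\ad e_i$
there is $\frac13+\frac{d^2}{6\delta}(1-n_i^2)$. Thus \eqref{eq:S} gives
\begin{equation}\label{eq:Ssing}
\cS=4t+\sum_i\Bigl(\frac43p_i-\frac{2p_jp_k}{3p_i}
-\frac{d^2p_i(1-n_i^2)}{3\delta}-\frac{2\delta+d^2n_i^2}{6p_i}\Bigr)
-\frac{\mathcal F}w-\log(wp_1p_2p_3\delta^2),
\end{equation}
where $\mathcal F=B(1,b)+\frac23\sum_ip_jp_kb_i^2$.

\smallskip
\noindent\emph{2. Alignment of the axes.}
Put $D_i=\frac13(\delta+2p_jp_k)$ and $\chi=\sum n_i^2/D_i$. The $b$-equation
minimizes $\mathcal F$. It makes $b$ proportional to $(n_i/D_i)$ and gives
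\[
\mathcal F=\frac{t^2-2\delta}2-\frac{t^2d^2}{12}\cdot\frac\chi{1+d^2\chi/6}.
\]
If $d>0$, varying $n$ on the unit sphere shows that
\[
\frac{d^2p_i}{3\delta}-\frac{d^2}{6p_i}+\frac{c_0\,p_i}{\delta p_i+2p_1p_2p_3}
\]
has the same value for all $i$ with $n_i\ne0$. Here $c_0>0$ does not depend on
$i$. The expression is strictly increasing in $p_i$ when the product
$p_1p_2p_3$ is regarded as a constant. So these $p_i$ are equal, and we may take
$n=e_3$ and $b_1=b_2=0$. If $d=0$, then $b=0$ and we may do the same.

If $p_1=p_2$, the metric is invariant under a maximal torus, and
Lemma~\ref{lem:T2} applies.

\smallskip
\noindent\emph{3. Exclusion of $p_1\ne p_2$.}
In this case $\Sigma=p_1+p_2$ and $\Pi=p_1p_2$ are local coordinates. Put
$z=p_3$. With $b$ held fixed, $\mathcal F$ does not depend on $\Sigma$ or $z$.
The equations for these two variables are
\[
\frac43\Bigl(1-\frac{z\Sigma}\Pi\Bigr)=\frac{d^2}{3\delta}+\frac\delta{3\Pi},
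\qquad
\frac83z+\frac23\Bigl(\frac\Pi z-\frac{z\Sigma^2}\Pi\Bigr)
+\frac{2\delta+d^2}{6z}=1 .
\]
The first gives $z\Sigma<\Pi$. Since $2\delta+d^2\ge t^2/2$, the second then
gives
\[
\frac83z+\frac{t^2}{12z}<1 .
\]
Hence $z<\frac38$ and, by the arithmetic--geometric mean inequality,
$t<3/(2\sqrt2)$. On the other hand, scaling $P$ in \eqref{eq:Ssing} gives
\[
4t=4+\frac{2\delta\Sigma}{3\Pi}+\frac{2\delta+d^2}{3z}+\frac{2B(1,b)}w
>4+\frac49t^2 .
\]
This implies $t>1$, and then $t>\frac{10}9>3/(2\sqrt2)$, a contradiction.
\end{proof}

\section{The principal circle: exclusion of unequal diagonal entries}
\label{sec:unequal}

\begin{proposition}\label{prop:unequal}
The function \eqref{eq:Sprin} has no critical point with $q>0$ and $a\ne b$.
\end{proposition}

\begin{proof}
\emph{1. The equations.}
Eliminate $w$ and set
\[
\mu=\frac1{2z}-\frac\theta\beta,\qquad Y=z\nu,\qquad
z_*=z+\frac\theta{2\nu},\qquad \Xi=1+2Y-2z .
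\]
By \eqref{eq:dF}, the equations for $q$ and $z$ are
\begin{equation}\label{eq:qz}
\mu\delta=z_*,\qquad \beta=2z\Xi .
\end{equation}
Using the first of these, the equations for $t$ and $\delta$ become
\begin{equation}\label{eq:td}
4\delta=N\bigl(z_*+\tfrac23y\bigr)^2,\qquad
\delta=Ny^2+\tfrac32y(2Y-2-\theta).
\end{equation}
Adding the equations for $y$ and $\delta$ gives
\begin{equation}\label{eq:ylin}
\tfrac{16}3y=6-\theta-2Y .
\end{equation}
From \eqref{eq:qz} we get $\mu\beta=\Xi-\theta$. Multiplying
$t^2=\beta+2\nu\delta$ by $\mu$ then gives
\[
L:=Nz_*=1+4Y-2z .
\]
Since $\beta-2\delta=(a-b)^2>0$, we have $\Xi-\theta>2z_*>2z$. Consequently
\begin{equation}\label{eq:Lbound}
4z<1-\theta+2Y,\qquad L>3Y+\tfrac12(1+\theta).
\end{equation}

\smallskip
\noindent\emph{2. Two relations for one ratio.}
Put
\[
x=\frac y{z_*},\qquad \kappa=\Bigl(1+\frac23x\Bigr)^2,\qquad
\sigma=\frac{1+\theta}Y .
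\]
The first equation in \eqref{eq:td} says that
\[
L\kappa=\frac4\mu=\frac{8z\Xi}{\Xi-\theta}<8z+4\theta .
\]
Together with \eqref{eq:Lbound}, this gives
\begin{equation}\label{eq:kappa}
\kappa<\frac{8+4\sigma}{6+\sigma}.
\end{equation}
Eliminating $\delta$ from \eqref{eq:td} gives
\begin{equation}\label{eq:phi}
\varphi:=\frac{(1-\frac43x)(1+\frac83x)}x=\frac{6(2Y-2-\theta)}L .
\end{equation}

\smallskip
\noindent\emph{3. The case $\varphi>0$.}
We have $2+\theta>\frac32(1+\theta)$. Hence
\eqref{eq:Lbound}--\eqref{eq:phi} give
\[
\varphi<\frac{24-18\sigma}{6+\sigma}
=15-\frac{33}4\cdot\frac{8+4\sigma}{6+\sigma}<15-\frac{33}4\kappa .
\]
Written out in $x$, this is
$\frac1x+\frac{67}9x+\frac{11}3x^2<\frac{65}{12}$. That is impossible, because
$\frac1x+\frac{67}9x\ge\frac23\sqrt{67}>\frac{65}{12}$.

\smallskip
\noindent\emph{4. The case $\varphi\le0$.}
Now $x\ge\frac34$ and $\kappa\ge\frac94$. By \eqref{eq:kappa},
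$\sigma>\frac{22}7$, so $Y<\frac7{11}$. Then \eqref{eq:ylin} gives
$\frac23y>0.46$. Using $N>4$ in \eqref{eq:td}, and $2\delta<\beta$, we obtain
\[
(z+0.46)^2<\delta<z\Xi<z(2.28-2z).
\]
No real $z$ satisfies this.
\end{proof}

\section{The principal circle: rigidity of the Jensen metric}\label{sec:equal}

It remains to consider critical points of \eqref{eq:Sprin} with $q>0$ and
$a=b$. Let $u>v$ be the eigenvalues of the $2\times2$ block, and put
\[
\omega=\frac\delta{6w},\qquad m=z+\frac23y+\omega .
\]
The $w$-equation and \eqref{eq:equal} give
\begin{equation}\label{eq:omega}
\frac1\omega=N-2+\frac{4y^2}\delta,\qquad \theta=(N-2)\omega .
\end{equation}
The equations for $z$, $y$ and $t$ are
\begin{equation}\label{eq:three}
\delta=z+(N-4)z^2=(6-3\theta)y+(N-8)y^2=\tfrac14Nm^2 .
\end{equation}
The $\delta$-equation, added to those for $z$ and $y$, gives
$\frac{16}3y+4z=7-2(N-1)\omega$. Equivalently,
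\begin{equation}\label{eq:m}
m=\frac z2+\frac78-\frac{N-5}4\,\omega .
\end{equation}

\begin{lemma}[Eigenvalue gap]\label{lem:gap}
We have $N>8$. Equivalently, $u/v>3+2\sqrt2$.
\end{lemma}

\begin{proof}
Suppose that $4<N\le8$. Since $\omega<1/(N-2)$, equation \eqref{eq:m} gives
$m>\frac z2+\frac34$. By \eqref{eq:three},
\[
m^2=4z^2-\frac{4z(4z-1)}N .
\]
If $z\le\frac14$, this would give $m^2\le z\le\frac14$. So $z>\frac14$ and
$m^2\le2z^2+\frac z2$. Comparing the two bounds on $m$ yields
\[
z>\tfrac9{14},\qquad m>\tfrac{15}{14},\qquad m<\tfrac53z .
\]
The last inequality and the definition of $m$ give $y<\frac35m$. Then
\eqref{eq:omega} gives $1/\omega<N-2+6/N<7$. Therefore
\[
m^2\le2z^2+\tfrac z2<\tfrac94\bigl(z+\tfrac17\bigr)^2<\tfrac94(z+\omega)^2 ,
\]
which improves the bound on $y$ to $y<m/2$. It follows that
\[
\frac1\theta=1+\frac{16y^2}{N(N-2)m^2}<\frac32 .
\]
Finally, \eqref{eq:three} gives
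\[
m^2-4y^2<N\bigl(\tfrac14m^2-y^2\bigr)=y(6-3\theta-8y)<y(4-8y).
\]
Thus $m^2<4y(1-y)\le1$, which contradicts $m>\frac{15}{14}$.
\end{proof}

\begin{proposition}\label{prop:jensen}
A critical point with $q>0$ and $a=b$ is a Jensen metric.
\end{proposition}

\begin{proof}
In the variables $u,v,y,z,w$, the function \eqref{eq:Sprin} is
\begin{align*}
\cS={}&4(u+v+y)+2z-\Bigl(\frac23y+z\Bigr)\Bigl(\frac uv+\frac vu\Bigr)
-uv\Bigl(\frac2{3y}+\frac1z\Bigr)\\
&-\frac{u^2+v^2+4y^2}{6w}-\log(zwu^2v^2y^2).
\end{align*}
Its critical equations say that five expressions, homogeneous of degree one,
are equal to $1$. We use only that they are equal to each other, so we may
rescale to $v=1$. Then $u>5.8$ by Lemma~\ref{lem:gap}, and the expressions are
\begin{align*}
R_z&=2z+\frac uz-uz-\frac zu,\qquad\qquad R_w=\frac{u^2+1+4y^2}{6w},\\
R_y&=2y+\frac13\Bigl(\frac uy-uy-\frac yu\Bigr)-\frac{2y^2}{3w},\\
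R_v&=2+\frac13\Bigl(uy-\frac uy-\frac yu\Bigr)
+\frac12\Bigl(uz-\frac uz-\frac zu\Bigr)-\frac1{6w},\\
R_u&=2u+\frac13\Bigl(\frac yu-\frac uy-uy\Bigr)
+\frac12\Bigl(\frac zu-\frac uz-uz\Bigr)-\frac{u^2}{6w}.
\end{align*}
The relation $4\delta=Nm^2$ becomes
\begin{equation}\label{eq:harmonic}
z+\frac23y+\frac u{6w}=\frac{2u}{u+1}.
\end{equation}
In particular $z<2$ and $y<3$.

Measure the failure of $\SO(3)$-invariance by
\[
Z=z-\frac1z,\qquad Y=y-\frac1y,\qquad E=\frac1w-\frac1u .
\]
Then $z-1=\sigma Z$ and $y-1=\tau Y$, where $\sigma=\frac z{z+1}<\frac23$ and
$\tau=\frac y{y+1}<\frac34$. The equations $R_z=R_v$, $R_y=R_v$ and $R_w=R_u$
take the form
\begin{align}
\Bigl(\frac{3u}2-2\sigma+\frac\sigma{2u}\Bigr)Z
&=-\Bigl(\frac u3-\frac\tau{3u}\Bigr)Y+\frac E6,\label{eq:lin1}\\
\Bigl(\frac{2u}3-2\tau+\frac{2y}{3u}\Bigr)Y
&=-\Bigl(\frac u2-\frac\sigma{2u}\Bigr)Z-\frac{4y^2-1}6E,\label{eq:lin2}\\
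\frac{2u^2+1+4y^2}6E
&=\Bigl(\frac\sigma{2u}-\frac u2\cdot\frac{z-1}{z+1}\Bigr)Z
-\Bigl(\frac{(2y+1)\tau}{3u}+\frac u3\cdot\frac{y-1}{y+1}\Bigr)Y .
\label{eq:lin3}
\end{align}
Divide each by $u>5.8$. Equation \eqref{eq:lin3} gives
\[
\frac{2u^2+1+4y^2}{6u}\,|E|\le\Lambda:=0.51|Z|+0.39|Y| .
\]
Hence $|E|/(6u)\le\Lambda/67$. Since $y<3$, we also get
\[
\frac{|4y^2-1|}{6u}\,|E|\le\frac{35}{2u^2+37}\,\Lambda\le0.34\Lambda .
\]
Equation \eqref{eq:lin1} now gives $1.27|Z|\le0.334|Y|+\Lambda/67$, and so
$|Z|\le0.27|Y|$. Equation \eqref{eq:lin2} gives
\[
0.40|Y|\le0.5|Z|+0.34\Lambda\le0.32|Y| .
\]
Therefore $Y=Z=E=0$, that is, $y=z=1$ and $w=u$. By \eqref{eq:harmonic},
$u=11$.

Because $s=\frac12$, the covectors $\xi$ and $\eta$ are $Q$-orthonormal. So the
inverse metric has eigenvalue $11$ on the span of $h_3$ and the $u$-eigenline of
$P$, and eigenvalue $1$ on the orthogonal complement. That eigenline is
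$\CC(1,e^{i\psi},0)$ for some $\psi$. Together with $h_3$ it spans a principal
subalgebra $\mathfrak{so}(3)$. Hence the metric is conjugate to $g_{\rm J}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:su3}]
The compact group $K(g)$ contains a circle. Lemma~\ref{lem:T2} covers a generic
circle, and also the principal circle when $q=0$.
Proposition~\ref{prop:singular} covers the singular circle.
Propositions~\ref{prop:unequal} and \ref{prop:jensen} cover the principal circle
when $q>0$.
\end{proof}

\section{Synthesis: proof of the classification theorem}\label{sec:synthesis}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Choose $G$ as in Section~\ref{sec:reduction} and apply
Proposition~\ref{prop:reduction}. Products give (1). An isotropy irreducible
space has only one invariant metric up to scale, and these spaces appear in (2).
For $\Sp(2)/T^2$, Sakane's theorem \cite{Sak} gives (4).

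Let $G/H=\SU(3)$. Since $G$ is normal in $\Isom_0(M,g)$, we have
$\dim\Isom(M,g)=8+\dim K(g)$. Either $K(g)$ is finite, which is (A), or
Theorem~\ref{thm:su3} gives (2) or (3).

Let $G/H=M_\kk$. The identity component of $N_G(H)/H$ is $T^3/S^1_\kk$. If some
circle in this torus preserves $g$, Theorem~\ref{thm:circle} gives (1), (5) or
(6). Otherwise $\kk=(1,1,1)$ and $\dim\Isom(M,g)=9$, which is (B).

Finally, every space in (1)--(6) has an isometry group of dimension at least
ten, and those in (A) and (B) do not.
\end{proof}

\section{An example in the residual case}\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Consider the metrics on $M=M_{1,1,1}$ fixed by the permutations of the three
factors. For these, $P$ has an eigenvalue $u$ on $\CC\mathbf 1$, where
$\mathbf 1=(1,1,1)$, and an eigenvalue $v$ on $\mathbf 1^\perp$. The form
$\zeta$ equals $Q/z$ on $\ft\cap\fh^\perp$. With the normalization of
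Section~\ref{sec:Mk}, Lemma~\ref{lem:torus} gives
\[
\cS=2u+4v-\frac{v(2u+v)}{3z}-\frac{2z(u-v)^2}{3uv}-\log(uv^2z).
\]
Put $\tau=u/v$ and $s=z/v$. A metric with $\tau\ne1$ is Einstein if and only if
\[
\tau=\frac{3s^2}{6s-1-3s^2},\qquad
2-\frac{3\tau+2}{3s}+\frac{s(\tau-1)(3\tau-1)}{3\tau}=0 .
\]
For $s\in[\frac45,1]$ the first equation defines $\tau>1$. The left side of the
second is negative at $(s,\tau)=(\frac45,\frac{48}{47})$ and equals $\frac29$
at $(1,\frac32)$. So there is a solution $g$ with $u\ne v$. All off-diagonal
entries of its matrix $P$ are nonzero.

We claim that $g$ is irreducible. Otherwise its de Rham factors could not all
have the same dimension, since factors of dimension $2$ or $4$ would force
$\chi(M)>0$. The factors of least dimension would then give a proper splitting
of the tangent space that is invariant under $H\times S_3$, with both parts
integrable. Under $H\times S_3$ the tangent space is the sum of three
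inequivalent irreducible modules: $\ft/\fh$, $\CC\mathbf 1$ and
$\mathbf 1^\perp\subset\CC^3$. One part of the splitting would contain two of
them. But any two, together with $\fh$, generate $\fg$. This proves the claim.

Now apply Proposition~\ref{prop:reduction} to $g$. Case (i) is excluded by the
claim, and case (ii) because $\chi(M)=0$ and $b_2(M)=1$. In case (iii), the
semisimple part of $\Isom_0(M,g)$ has dimension nine, so it is the image of the
given group $\SU(2)^3$. Any further connected group of isometries lies in
$T^3/S^1_{1,1,1}$. No circle in this torus preserves $P$, and therefore
$\dim\Isom(M,g)=9$.
\end{proof}

\end{document}
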